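# Exact Asymptotics of Random Coding Error Probability for Finite-State Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the error probability of random codes of a fixed rate over channels with memory. For memoryless channels satisfying certain moment conditions, Honda determined this probability up to a factor $1+o(1)$. We obtain the same precision for every finite-state channel whose state chain is irreducible and aperiodic. The state may be hidden and may depend on the input, the alphabets may be continuous, and the codewords may be Markov. No positivity, moment or nonlattice condition is imposed. Above the critical rate the prefactor has order $n^{-(1+\rho)/2}$ or $n^{-1/2}$. Its coefficient is described by two subgroups of the real line and a random measure produced by the two ends of the block. This dichotomy fails for an indecomposable channel with a transient state.

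## I. Introduction

The average error probability $P_{\rm RC}(n)$ of a random code of length $n$ and rate $R$ is a basic benchmark for channel codes. Gallager's bound [1] gives its exponential decay, but leaves a subexponential factor undetermined.

For memoryless channels this factor is well understood. Dobrushin [2] treated strongly symmetric channels, and Gallager [3] treated rates below the critical rate. Above that rate, Altuğ and Wagner [4] and Scarlett et al. [5] obtained upper bounds of the correct order. Honda found the exact coefficient, first under a strong nonlattice condition [6] and then in all lattice cases [7, Theorem 2]. Constant-composition ensembles were studied later in [8].

Much less is known for channels with memory. Gallager [1, Sect. 5.9] gave an exponential upper bound for finite-state channels, and Cocco et al. [9] bounded the exponent of typical codes. Hayashi and Watanabe [10] derived finite-length bounds and exponents for conditionally additive Markov noise. Polyanskiy et al. [11] found the dispersion of the Gilbert–Elliott channel. To our knowledge, even the order of the prefactor has not been determined for general finite-state channels.

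In this paper we remove both the memoryless assumption and the moment assumptions from Honda's theorem. The result covers the Gilbert–Elliott channel, finite-state Markov fading without state information, and Gaussian intersymbol interference with a finite input alphabet. We also treat singular channels and rates up to the critical rate, so that all four theorems of [7] are recovered when there is one state. As in [7], the rate is fixed. For channels with memory our constants are given as limits rather than by single-letter formulas.

The difficulty is that the log-likelihood is the logarithm of a matrix product, and a local limit theorem is needed conditionally on the output. When the matrices contain zeros, some output sequences never allow the past to be forgotten. We construct a word at which the past is partly forgotten. It is a version of the minimal transition blocks of symbolic dynamics [12], [13]. A coupling in the style of [14] then gives mixing and a central limit theorem. We make that theorem local by exchanging short subwords. The principle of combining a central limit theorem with a smoothness estimate goes back to McDonald [15]; see also [16].

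## II. Preliminary

The alphabets $\mathcal X,\mathcal Y$ are standard Borel spaces and the state set is finite. Given input $x$ and state $s$, the output and the next state have density $W(y,s'|x,s)$ with respect to a probability measure $Q$ on $\mathcal Y$.

Code symbols have density $p(x|s)$ with respect to a probability measure $P_X$. The i.i.d. ensemble is $p\equiv1$. To include Markov ensembles, we allow $p(\cdot|s)$ to depend on a component of $s$ whose next value is a function of its present value and $x$. The code has $M=\lceil e^{nR}\rceil$ independent codewords, where $R>0$. Decoding is by maximum likelihood, with ties broken uniformly.

Let $A(x,y)$ be the matrix with entries $W(y,s'|x,s)1[p(x|s)>0]$. For a word $w=(x_1,y_1)\cdots(x_n,y_n)$, let $A(w)$ be the product of these matrices and $p(w)$ the density of its input sequence. The likelihood is $W(w)=qA(w)\mathbf 1$, where the row vector $q$ is the law of the initial state.

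**Assumption.** *The state chain driven by the random input is irreducible and aperiodic.*

The initial state may be any fixed state $s_0$. We also allow any $q$ whose support lies in the support of one row of $A(w)$ for a set of words of positive measure. In that case $s_0$ is any state with $q(s_0)>0$.

### A. Error Exponent

For $\rho\in(0,1]$ put $\eta=1/(1+\rho)$. Writing $w=(\boldsymbol x,\boldsymbol y)$, define

$$
K(w)=p(w)W(w)^\eta,\qquad F(\boldsymbol y)=\int K\,dP_X^n,\qquad Z_n=\int F^{1+\rho}dQ^n,\qquad \imath(w)=\log\frac{W(w)^\eta}{F(\boldsymbol y)} .
$$

Let $P_\rho$ be the law of $(\boldsymbol X,\boldsymbol Y)$ with density $KF^\rho/Z_n$, and put $m(\boldsymbol Y)=E_\rho[\imath|\boldsymbol Y]$. We write $\varphi_\tau$ for the density of $\mathcal N(0,\tau^2)$ and $V$ for a standard normal variable.

**Proposition 1.** *There are $C_\rho>0$ and a convex, continuously differentiable function $\Lambda$ on $(0,1]$ such that*

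$$Z_n=(1+o(1))C_\rho e^{n\Lambda(\rho)},\qquad E_\rho[\imath]=-n\Lambda'(\rho)+o(\sqrt n).$$

*The limits $\tau^2=\lim n^{-1}E_\rho[\mathrm{Var}_\rho(\imath|\boldsymbol Y)]$ and $\sigma^2=\lim n^{-1}\mathrm{Var}_\rho(m)$ exist. Moreover, $(m-E_\rho m)/\sqrt n$ converges in law to $\sigma V$, and the conditional law of $(\imath-m)/\sqrt n$ given $\boldsymbol Y$ converges in probability to $\mathcal N(0,\tau^2)$.*

Define

$$E_r(R)=\sup_{0<\rho\le1}\{-\Lambda(\rho)-\rho R\},\qquad R_{\rm crit}=-\Lambda'(1),\qquad I=-\Lambda'(0+).$$

For memoryless channels $I=I(X;Y)$, and for finite alphabets $I$ is the mutual information rate. In the theorems $\rho$ denotes a maximizer. Thus $\rho=1$ for $R\le R_{\rm crit}$, while $\rho<1$ and $R=-\Lambda'(\rho)$ for $R_{\rm crit}<R<I$.

### B. Lattice and Nonlattice Channels

We use words at three levels, with letters $(x,y)$, letters $y$, and a single letter $*$, respectively. A bar denotes projection to the next level, and we say that $w$ lies *above* $\bar w$. A null set of letters, specified in Appendix A, is deleted.

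Write $s\xrightarrow{w}s'$ if $A(w')_{ss'}>0$ for some first-level word $w'$ that equals or projects to $w$. Let $D(w)$ be the set of states reached in this way from the support of $q$. A word with $s_0\xrightarrow{w}s_0$ is a *loop*.

**Lemma 1.** *There is a nonempty first-level loop $\omega$ such that $\omega$ and its two projections each have the following properties. The words $\omega$ and $\omega^2$ define the same relation. Put $\mathcal L=\{s:s\xrightarrow{\omega}s_0\}$ and $\mathcal R=\{s:s_0\xrightarrow{\omega}s\}$. If $s_0\in D(u\omega)$ and $s\in D(u)$, then $s\xrightarrow{\omega}s'$ holds exactly when $(s,s')\in\mathcal L\times\mathcal R$.*

Let $\Omega=\{\omega\}$ for finite alphabets. In general, $\Omega$ is the small neighborhood of $\omega$ chosen in Appendix A. A *cut* of a word is an occurrence of an element of $\Omega$, or of its projection at the other levels, after which $D$ contains $s_0$. After a cut we have $D=\mathcal R$.

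For a first-level loop $w$, define

$$\Delta(w)=\lim_{k\to\infty}\{\imath(\omega^kw\omega^k)-\imath(\omega^{2k})\}.\tag{1}$$

**Definition 1.** Let $G$ be the closed subgroup of $\mathbb R$ generated by the differences $\Delta(w)-\Delta(w')$ of loops with the same output. Let $G'\supset G$ be the closed subgroup generated by these differences for loops of the same length. The channel is *singular*, *lattice* or *nonlattice* according as $G$ is $\{0\}$, infinite cyclic or $\mathbb R$.

**Proposition 2.** *The limit (1) exists, and there is $a\in\mathbb R$ such that $\Delta(w)\in a|w|+G'$ for every loop. If $R_{\rm crit}<I$, then $G'\ne\{0\}$ for every $\rho$.*

The part $\boldsymbol y^*$ of an output word from the start of its first cut to the end of its last cut is a loop. Choose a loop $w^*$ above it and define the following elements of $\mathbb R/G$:

$$\Phi(\boldsymbol y)=\Delta(w^*)+(n-|\boldsymbol y^*|)a,\qquad \beta(w)=\imath(w)-\Phi(\bar w).$$

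They do not depend on the choice of $w^*$. If there is no cut, put $\Phi=na$. In all cases $\Phi-na\in G'/G$. Let $\nu_{\boldsymbol y}$ be the conditional law of $\beta$ given $\boldsymbol Y=\boldsymbol y$.

**Proposition 3.** *Under $P_\rho$, the measure $\nu_{\boldsymbol Y}$ converges in law to a random probability measure $\nu$ on $\mathbb R/G$. It is asymptotically independent of $(m-E_\rho m)/\sqrt n$.*

The measure $\nu$ records the effect of the ends of the block. For example, with symmetric binary Markov noise, the likelihood depends on the number of changes in the noise sequence. This number is even on a loop, and $\nu$ has two atoms corresponding to its parity.

For a closed subgroup $G$, let $\mu_G$ be Lebesgue measure if $G=\mathbb R$, mass $h$ at each point if $G=h\mathbb Z$ with $h>0$, and unit mass if $G=\{0\}$. The convolution $\mu_G*\nu$ is a well-defined measure on $\mathbb R$.

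## III. Exact Asymptotics for Nonsingular Channels

We begin with low rates. For $\rho=1$, put

$$\chi=E\iiint e^{-|t+\beta-\beta'|}\,\mu_G(dt)\,\nu(d\beta)\,\nu(d\beta'),$$

which equals $2$ for a nonlattice channel.

**Theorem 1.** *If $G\ne\{0\}$ and $R<R_{\rm crit}$, then $\tau>0$ and*

$$P_{\rm RC}(n)=(1+o(1))\frac{C_1\chi}{4\tau\sqrt{\pi n}}\,e^{-nE_r(R)}.$$

*For $R=R_{\rm crit}$ the right side is halved.*

For higher rates we need a functional of measures $\lambda$ on $\mathbb R$. Let

$$\phi(u)=u-1+e^{-u},\qquad T_\lambda(r)=\int_{(r,\infty)}e^{-t}\lambda(dt),\qquad J_\rho(\lambda)=(1+\rho)\int_{\mathbb R}e^{(1+\rho)r}\phi(T_\lambda(r))\,dr.$$

Our main result is the following.

**Theorem 2.** *If $G\ne\{0\}$ and $R_{\rm crit}<R<I$, then $\tau>0$ and*

$$P_{\rm RC}(n)=(1+o(1))\,C_\rho\,\Psi\!\left(n(a-R)+\tfrac12\log n\right)n^{-(1+\rho)/2}e^{-nE_r(R)}.\tag{2}$$

*Here*

$$\Psi(t)=E\left[J_\rho\big(\varphi_\tau(\sigma V)\;\mu_G*\nu*\delta_{\Xi+t}\big)\right],$$

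*where $\Xi$ is uniform on the compact group $G'/G$, and $V,\nu,\Xi$ are independent. The function $\Psi$ is positive, continuous and $G'$-periodic. In particular it is constant if $G'=\mathbb R$. For a nonlattice channel,*

$$\Psi=\frac{\Gamma(1-\rho)}{\rho\,(2\pi)^{(1+\rho)/2}\,\tau^\rho\sqrt{\tau^2+(1+\rho)\sigma^2}}.\tag{3}$$

The argument is outlined in Sect. VI and completed in Appendix E.

As an example, consider Gaussian intersymbol interference with a nonzero finite impulse response and nonconstant i.i.d. inputs from a finite alphabet. For two different input loops of the same length, $\Delta(w)-\Delta(w')$ is a nonconstant affine function of the common output. Hence $G=\mathbb R$ and (3) applies.

To compare with [7], suppose there is one state and use the notation of that paper. Then $C_\rho=1$ and $\Delta=\imath=-\sum_i Z_i(\eta)$. The groups are $G=\eta h\mathbb Z$ and $G'=h'\mathbb Z$, or $\mathbb R$ in the respective nonlattice cases. Also $a=-a'$, $\tau^2=\eta^2\mu_2$, $\sigma^2=|\Sigma|/\mu_2$, and $\nu$ is a point mass in $G'/G$. Evaluating $J_\rho$ gives

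$$\Psi(t)=E\left[\varphi_\tau(\sigma V)^{1+\rho}\,\psi_{\rho,h,h'}\big(\log\varphi_\tau(\sigma V)-t\big)\right].$$

Rescaling $V$ yields [7, Theorem 2]. In the argument of $\psi_{\rho,h,h'}$ as printed there, $a'$ should be read as the offset of $Z(\eta)+R$, and the $V^2$ term should be divided by $\mu_2$.

## IV. Exact Asymptotics for Singular Channels

When $G=\{0\}$, the statistic $\Phi$ is real valued and $\nu$ is a random measure on $\mathbb R$.

**Theorem 3.** *If $G=\{0\}$ and $R<R_{\rm crit}$, then*

$$P_{\rm RC}(n)=(1+o(1))\tfrac12C_1\chi\,e^{-nE_r(R)}.$$

*For $R=R_{\rm crit}<I$ the right side is halved.*

**Theorem 4.** *If $G=\{0\}$ and $R_{\rm crit}<R<I$, then $\sigma>0$ and*

$$P_{\rm RC}(n)=(1+o(1))\frac{C_\rho\,\Psi^{(\mathrm s)}(n(a-R))}{\sigma\sqrt{2\pi n}}\,e^{-nE_r(R)},\qquad \Psi^{(\mathrm s)}(t)=E\int J_\rho(\nu*\delta_{t+g})\,\mu_{G'}(dg).$$

*The function $\Psi^{(\mathrm s)}$ is positive, continuous and $G'$-periodic.*

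## V. Channels with Transient States

Irreducibility cannot be replaced by indecomposability in the sense of [1]. Consider a channel with uniform binary input that starts in an erasing state. It stays there with probability $\alpha\in(1/2,1)$ at each step, and otherwise moves permanently to a noiseless state. This channel is indecomposable.

If $T\le n$ is the number of erasures, then $Z_n=E[2^{-\rho(n-T)}]$, so $\Lambda(\rho)=\max\{-\rho\log2,\log\alpha\}$. Hence $R_{\rm crit}=0$, $I=\log2$, and $E_r(R)=(1-R/\log2)\log(1/\alpha)$. For every $0<R<I$, summing two geometric series gives

$$P_{\rm RC}(n)\asymp E[\min\{1,M2^{T-n}\}]\asymp e^{-nE_r(R)}.$$

Thus neither of the prefactors in Theorems 2 and 4 occurs.

## VI. Proof Outline of Theorem 2

We first express the error probability in a form that requires no analysis of ties.

**Lemma 2.** *Let $\lambda_{\boldsymbol Y}$ be the conditional law of $\imath-\log M$ under $P_\rho$. Then*

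$$P_{\rm RC}(n)=(1+O(1/M))\,M^\rho Z_n\,E_\rho[J_\rho(\lambda_{\boldsymbol Y})].\tag{4}$$

*Proof.* Let $W_j$ be the likelihood of the $j$th codeword at $\boldsymbol y$. Then

$$MP_{\rm RC}=\int E\Big[\sum_jW_j-\max_jW_j\Big]dQ^n=\iint_0^\infty E\big[(\#\{j:W_j>t\}-1)^+\big]\,dt\,dQ^n.$$

With $u=\Pr[W_1>t]$, the last expectation is $Mu-1+(1-u)^M$. Since $(1-u)^M\le e^{-Mu}$, this is at most $\phi(Mu)$. Comparing derivatives in $u$ shows that it is at least $(1-1/M)\phi(Mu)$. Substitute $t=(MF(\boldsymbol y)e^r)^{1+\rho}$. A change of measure gives $Mu=T_{\lambda_{\boldsymbol y}}(r)$, which proves (4). ∎

We use three properties of $J_\rho$ for $\rho<1$. First, a change of variable gives

$$J_\rho(c\,\lambda*\delta_{\log c})=c^{1+\rho}J_\rho(\lambda).\tag{5}$$

Second, if every unit interval has $\lambda$-mass at most $\mathcal B$, then

$$T_\lambda(r)\le2\mathcal Be^{-r},\qquad J_\rho(\lambda)\le C\mathcal B^{1+\rho}.\tag{6}$$

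By dominated convergence, $J_\rho$ is vaguely continuous on this class of measures. Third, if $\lambda$ is a probability measure, then $\phi(T_\lambda(r))\le T_\lambda(r)\min\{1,e^{-r}\}$. Hence, with $c=\min\{\rho,1-\rho\}$,

$$J_\rho(\lambda)\le C\int e^{-c|t|}\lambda(dt).\tag{7}$$

Put $r_n=\log M-\frac12\log n$. By (4), (5) and Proposition 1,

$$P_{\rm RC}(n)=(1+o(1))C_\rho n^{-(1+\rho)/2}e^{-nE_r(R)}E_\rho[J_\rho(\lambda_n)],\qquad\lambda_n=\sqrt n\,\mathrm{Law}(\imath-r_n|\boldsymbol Y).\tag{8}$$

A conditional local limit theorem allows us to replace $\lambda_n$ by

$$\hat\lambda_n=\varphi_\tau\big((r_n-m)/\sqrt n\big)\;\mu_G*\nu_{\boldsymbol Y}*\delta_{\Phi-r_n}.\tag{9}$$

We then show that $\Phi-na$ becomes uniform on $G'/G$ and independent of the other two random quantities in (9). This gives (2).

## Appendix A. Loss of Memory under the Tilted Measure

The constants $c,C>0$ and $\theta,\kappa\in(0,1)$ may change from line to line. They do not depend on $n$. In Appendices A and B they are uniform for $\rho$ in compact subsets of $(0,1]$. Put $B(x,y)_{ss'}=p(x|s)^{1/\eta}A(x,y)_{ss'}$, so that $K(w)=(qB(w)\mathbf1)^\eta$.

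**Cells.** For finite alphabets, delete the letters of measure zero and read "a cell of $z$" as $\{z\}$.

In general, put $d(x,y)=(A(x,y),p(x|\cdot))$. Describe $y$ by the law of $d(X,y)$ under $P_X$ and by the function

$$(\mathbf c,\eta)\mapsto\log\int\Big(\sum_{s,s'}\mathbf c_{ss'}B(x,y)_{ss'}\Big)^\eta P_X(dx).$$

Here $\eta\in[1/2,1]$, and $\mathbf c$ is a probability vector on the pairs with $P_X[A(X,y)_{ss'}>0]>0$. This function is continuous for almost every $y$, because $B_{ss'}^\eta\le p(x|s)(1+A_{ss'})$.

Use the weak topology for the laws and the uniform topology for the functions, and place different zero patterns in different components. The descriptions then lie in a separable metric space. Keep only those $y$ whose description is in the support of its law under $Q$. Keep only those $(x,y)$ for which $d(x,y)$ is in the support of the law of $d(X,y)$. Two letters are close if their values of $d$ and their output descriptions are close.

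Every first-level word $z$ now has arbitrarily small product neighborhoods $\mathcal Z$, called *cells*, with these properties:

- The projection $\bar{\mathcal Z}$ has positive measure, and the sections of $\mathcal Z$ above its points have measure bounded below.
- Replacing $z$ by an element of $\mathcal Z$ inside any word preserves the relations at all levels. It changes the logarithms of $W$, $K$, $F$, and of their matrix versions below, by an arbitrarily small prescribed amount at most.

The bound on sections follows from the portmanteau theorem. The assertion about $F$ follows by replacing one output letter at a time and conditioning on the other inputs. Cells at the other levels are projections of these cells. We take $\Omega$ to be a cell of $\omega$.

*Proof of Lemma 1.* At each level the relations of words form a finite monoid $\mathcal M$. By irreducibility, there is a loop that contains as a factor a representative of every nonempty relation at every level. Let $\omega$ be a power of it that is idempotent at all three levels.

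Fix a level and identify words with their relations. If $g=\omega z\omega$ is nonempty, then $\omega=g_1gg_2$ for some $g_1,g_2\in\mathcal M$. Therefore $\omega=(\omega g_1\omega)g(\omega g_2\omega)$. So $g$ is a unit of the finite monoid $\omega\mathcal M\omega$, and some power of $g$ equals $\omega$. Consequently, if $g$ contains $(s_0,s_0)$, then every pair $(s_0,s')$ or $(s,s_0)$ in $g$ belongs to $\omega$.

Suppose $s_0\in D(u\omega)$, $s\in D(u)$ and $s\xrightarrow{\omega}s'$. Choose $u_0$ leading from $s_0$ to every state in the support of $q$. Taking $z=u_0u$ shows that $s'\in\mathcal R$. Next, taking $z$ with $s'\xrightarrow{z}s_0$ shows that $s\in\mathcal L$. The converse follows from idempotence. ∎

By aperiodicity, the third-level relation of $\omega$ contains all pairs. Hence every stretch of length $|\omega|$ is a cut at that level.

**Weights.** Let $H$ be $K$ at the first level or $F^{1+\rho}$ at the second. For a word $b$ at the next level, put

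$$H[u;b]=\int_{\bar v=b}H(uv)\,dv,\qquad\bar H(b)=H[\emptyset;b].$$

When $H[u;b]>0$, let $P_{u,b}$ be the law of $v$ with density $H(uv)/H[u;b]$. In the first case $\bar H=F$, and $P_{\emptyset,b}$ is the tilted law given $\boldsymbol Y=b$. In the second, $\bar H(*^n)=Z_n$, and $P_{\emptyset,*^n}$ is the tilted law of $\boldsymbol Y$.

Applying the same powers and integrals to the entries of $B(w)$ gives matrices $\mathbf H$ and $\bar{\mathbf H}$. Their positive entries are given by the relation of the word. Since the state set is finite,

$$\mathbf H(uv)\asymp\mathbf H(u)\mathbf H(v)\ \text{ entrywise},\qquad H(w)\asymp q\mathbf H(w)\mathbf1,\tag{10}$$

and likewise for $\bar H$.

Suppose that $b_0$ lies in a fixed cell and, when placed after $\bar u$, begins and ends with a cut. Lemma 1 at the level of $b_0$ and (10) give

$$H[u;b_0b]\asymp\alpha(u)\gamma(b),\qquad\alpha(u)=\sum_{s\in\mathcal L}(q\mathbf H(u))_s,\quad\gamma(b)=\sum_{s\in\mathcal R}(\bar{\mathbf H}(b)\mathbf1)_s.\tag{11}$$

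We say that a word *shows* a cell on an interval if its letters there form an element of the cell and $s_0\in D$ just before the interval.

**Lemma 3.** *Let $\mathcal Z$ be a cell of a loop. Suppose $b$ has a factor in $\bar\Omega\bar{\mathcal Z}\bar\Omega$ that begins with a cut of $\bar ub$. Under $P_{u,b}$, the word $uv$ shows $\mathcal Z$ above the middle part with probability at least $c_{\mathcal Z}>0$. More precisely, the law of that part, restricted to this event, has density bounded below on the section of $\mathcal Z$.*

*Proof.* Condition on the preceding letters, so that $b=b_0b'$ starts with the given factor. In (10), keep only the state paths that are at $s_0$ at both ends of the middle part. Integrating the other letters gives at least $c\alpha(u)\gamma(b')$ for each middle part in the section. Divide by (11). ∎

Let $N_b(t,t')$ be the largest number of disjoint triples of consecutive cuts of $b$ in $(t,t']$. Repeated use of Lemma 3 gives the following stochastic bounds, the first under $P_{\emptyset,b}$:

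$$\#\{\text{disjoint cuts in }(t,t']\}\succeq\mathrm{Bin}(N_b(t,t'),c),\qquad N_{\boldsymbol Y}(t,t')\succeq\mathrm{Bin}(\lfloor c(t'-t)\rfloor,c).\tag{12}$$

A *labelled* letter is a letter together with the sets $D$ before and after it. Let $N(u,u')$ be the largest number of disjoint stretches in a common suffix of $u,u'$ that are cuts of both words. If $N(u,u')\ge1$, then $D(u)=D(u')$.

**Lemma 4.** *After replacing $\omega$ and $\Omega$ by a suitable power, the following hold.*

*(i) Let $H$ be any of $W,K,F,Z$. If $N(u,u')=N\ge1$, then $\log H(uv)-\log H(u'v)$ varies by at most $C\theta^N$ over all $v$ with $D(uv)\neq\emptyset$, including the empty word.*

*(ii) If $b_1$ contains $N$ disjoint cuts of both $\bar ub_1$ and $\bar u'b_1$, then the laws of the labelled part above $b_2$ under $P_{u,b_1b_2}$ and $P_{u',b_1b_2}$ differ by at most $C\theta^N$ in total variation.*

*(iii) If $b_1$ contains $N$ disjoint cuts of $b_0b_1$, the same bound holds for the part above $b_0$ under $P_{\emptyset,b_0b_1b_2}$ and $P_{\emptyset,b_0b_1b_2'}$.*

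*Proof.* The Hilbert distance between nonnegative vectors with the same support is the oscillation of the logarithm of their ratio. By Birkhoff's theorem [17], nonnegative matrices do not increase it, and matrices with entries in a fixed compact subset of $(0,\infty)$ contract it by a fixed factor.

By Lemma 1, after the first common cut the two row vectors $qA(\cdot)$ have support $\mathcal R$ and bounded distance. Each further cut restricts them to $\mathcal L$ and applies such a positive matrix. This proves (i) for $W$, and the same argument with $B$ proves it for $K$.

We now assume (i) for $H$ and deduce (ii), (iii), and (i) for $\bar H$. Applying this first to $K$ and then to $F^{1+\rho}$ proves the lemma. Statements already proved remain valid when $\omega$ is replaced by a power.

*Coupling.* Put $d(u,u')=\min\{1,\theta^{N(u,u')-j}\}$, with $j$ chosen below. Call $j+3$ consecutive cuts a *long cut*. Suppose $b_1$ contains $N$ disjoint long cuts of both words. Generate the two continuations in stages, each ending after the $(j+2)$th cut of a long cut. Let $d$ and $d'$ be the values before and after a stage.

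If $d<1$, use a maximal coupling. By (i), the two continuations differ with probability at most $C\theta^jd$. By Lemma 3, the first contains a cut with probability at least $c_\Omega$. Hence

$$E[d']\le\big(C\theta^j+1-c_\Omega(1-\theta)\big)d.$$

Fix $j$ so that this coefficient is less than one.

If $d=1$, apply Lemma 3 with $\mathcal Z=\Omega^{j+1}$. With probability bounded below, both continuations can be made to show the same element of this cell, and then $d'\le\theta$.

Thus $E[d']\le\kappa d$ in both cases. Use a maximal coupling on the remainder of $b_1$. The resulting parts $v,v'$ above $b_1$ satisfy

$$E[\theta^{N(uv,u'v')}]\le C\kappa^N.\tag{13}$$

One more application of (i) gives (ii) for long cuts.

*Ratios.* Let $b_2,b_2'$ be two continuations. At the cost of one long cut, move the end of $b_1$ to their front, so that they start with the same cut. By (11), positivity of $H[u;b_1b_2]$ separates into a condition on $u$ and a condition on $b_2$. We consider only pasts and continuations satisfying these conditions.

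By (11), the function $f(z)=H[z;b_2']/H[z;b_2]$ is comparable to a constant $f_0$ on the words $z=uv$ and $z=u'v'$ that can occur. By (i), $|f(z)-f(z')|\le Cf_0\theta^{N(z,z')}$. The mean of $f(uv)$ under $P_{u,b_1b_2}$ is $H[u;b_1b_2']/H[u;b_1b_2]$. So (13) gives

$$\frac{H[u;b_1b_2']}{H[u;b_1b_2]}=e^{O(\kappa^N)}\frac{H[u';b_1b_2']}{H[u';b_1b_2]}.$$

Taking $\bar u=\bar u'=b_0$ proves (iii) for long cuts. Averaging over $u$ and $u'$ with their projections fixed proves (i) for $\bar H$ and long cuts. Finally, replace $\omega,\Omega$ by $\omega^{j+3},\Omega^{j+3}$. ∎

We fix this final choice of $\omega$ and $\Omega$ throughout the paper. We refer to two consequences of (ii) and (iii) as *locality*:

- Under $P_{\emptyset,b}$, labelled segments separated by $N$ cuts of $b$ are independent up to $C\theta^N$.
- The law of a labelled segment changes by at most $C\theta^N$ when $b$ is altered, even in length, outside a labelled neighborhood extending $N$ cuts towards each altered side.

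## Appendix B. Proof of Proposition 1

Lemma 4(i) gives $Z_{n+2}Z_n/Z_{n+1}^2=1+O(\theta^n)$. Taking logarithms and summing twice yields the asserted asymptotics of $Z_n$.

**Pieces.** If $u$ ends with the cut $\omega'$, then Lemma 4(i) with $u'=\omega'$ gives

$$\imath(uv)=\imath(u)+\imath(\omega'v)+O(1),\tag{14}$$

and the same holds for $\log K$ and $\log F$.

A *piece* is a stretch that begins with a cut or at the start of the word, and ends with a cut or at the end of the word. We regard it as a word in its own right. If $z$ is an interior piece of $uzv$, then (10) and (14) give

$$(KF^\rho)(uzv)\le C\,(KF^\rho)(u)\,(KF^\rho)(z)\,(KF^\rho)(\omega'v)$$

for every $\omega'\in\Omega$. Integrate over $u,v,\omega'$ and use $Z_n\asymp e^{n\Lambda}$. On the event that a given interval of length $k$ is a piece, its law is therefore dominated by $C$ times $P_\rho$ at length $k$. The same argument applies to end pieces.

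The definitions give $E_\rho[e^{\rho\imath}]=1/Z_k$ and $E_\rho[e^{-\imath}]\le1$ at length $k$. Hence

$$P_\rho[|\imath|>r]\le Ce^{Ck-\rho r}.\tag{15}$$

**Good words.** Put $l=\lceil n^{1/10}\rceil$, and call a quantity *negligible* if it is $O(e^{-cl})$. A word of length at most $n$ is *good* if every interval of length $l$ contains $cl$ disjoint cuts, and every piece of length at most $10l$ has $|\imath|\le Cl$. Good words satisfy $|\imath|=O(n)$.

By (12) and (15), the constants can be chosen so that bad words have negligible probability. Call an output *good* if

$$E_\rho[(1+|\imath|)1[\text{the word is bad}]\mid\boldsymbol y]\le e^{-c'l}.$$

For small $c'>0$, bad outputs also have negligible probability, by the Cauchy–Schwarz and Markov inequalities. A good output has $cl$ disjoint cuts in every interval of length $l$.

**Approximate independence.** Let $\imath'$ be a conditionally independent copy of $\imath$ given $\boldsymbol Y$, and put $S_n=(\imath,\imath',m)$. Let $n=n_1+n_2$.

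By locality, we can couple a sample of length $n$ with independent samples of lengths $n_1,n_2$ as follows, outside an event of negligible probability. The first $n_1-l$ and last $n_2-l$ labelled outputs agree with those of the respective shorter samples. Given good outputs with this property, the first $n_1-2l$ and last $n_2-2l$ labelled first-level letters also agree, for both copies. Segments of negative length are understood to be empty.

Applying (14) at the nearest shared cuts shows that $\imath$ and $\imath'$ are additive up to $O(l)$. Conditional expectation gives the same conclusion for $m$. Using (15) on the exceptional event, we obtain

$$\mathcal W_2(S_n,S_{n_1}+S_{n_2}')\le Cn^{1/10},\tag{16}$$

where $\mathcal W_2$ is the quadratic Wasserstein distance and the summands are independent.

**The limit.** Fix $k$. Remove a remainder of length less than $k$, and bisect repeatedly until only blocks of length $k$ remain. At depth $i\le\log_2(n/k)$ there are at most $2^i$ errors, each of size $O((n/2^i)^{1/10})$.

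Their means sum to $O(nk^{-9/10})$. Thus $E[S_n]/n$ converges, and $E[S_k]/k$ is within $O(k^{-9/10})$ of the limit. After centering, the errors at one depth can be taken independent, so their total $\mathcal W_2$ contribution is

$$O\Big(\sum_i2^{i/2}(n/2^i)^{1/10}\Big)=O(\sqrt n\,k^{-2/5}).$$

Apply the ordinary central limit theorem to the blocks and then let $k\to\infty$. It follows that $(S_n-E[S_n])/\sqrt n$ converges in $\mathcal W_2$ to a Gaussian vector.

The variables $\imath-m$, $\imath'-m$ and $m$ are uncorrelated, so their limits are independent. Therefore $E_\rho[e^{it(\imath-m)/\sqrt n}|\boldsymbol Y]$ has mean tending to $e^{-\tau^2t^2/2}$ and variance tending to zero. This proves the conditional limit theorem.

Finally, $\log F^{1+\rho}$ is convex in $\rho$ with derivative $-m$. Hence $\log Z_n$ is convex with continuous derivative $-E_\rho[\imath]$. After division by $n$, these derivatives converge locally uniformly on $(0,1]$, which gives the claims about $\Lambda$. For finite alphabets the bound $|\imath(w)|\le C|w|$ replaces (15). The convergence is then uniform on $[0,1]$, which identifies $I$ with the mutual information rate. ∎

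## Appendix C. Proofs of Propositions 2 and 3

If $N(u,u')\ge N$ and $N(uz,uz')\ge N\ge1$, two applications of Lemma 4(i) give

$$\imath(uzv)-\imath(uz'v)=\imath(u'zv')-\imath(u'z'v')+O(\theta^N)\tag{17}$$

for words of positive likelihood. The same holds for $\log K$ and $\log F$.

*Proof of Proposition 2.* By (17), the sequence in (1) converges with error $O(\theta^k)$, uniformly in $w$. In particular, $\Delta(w)=\imath(\omega w\omega)+O(1)$. Also, for loops $w,w'$,

$$\Delta(w\omega^kw')=\Delta(w)+\Delta(\omega^k)+\Delta(w')+O(\theta^k).$$

Compare this loop with $w''\omega^k$, where $w''$ is a loop of length $|w|+|w'|$, and let $k\to\infty$. We find that $\Delta$ modulo $G'$ is an additive function of the length. All large lengths occur, so this function is multiplication by some $a$.

Suppose $G'=\{0\}$ for some $\rho$. Then $G=\{0\}$ for every $\rho$, since each generator of $G$ is $\eta$ times a number independent of $\rho$. Let $z$ begin and end with disjoint cuts. Lemma 1 and (10) give

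$$F(\bar\omega\bar z\bar\omega)\le C\mathbf F(\bar z)_{s_0s_0}\le C\int K(\omega w\omega)\,dw\le CF(\bar\omega\bar z\bar\omega),$$

where the integral is over the loops above $\bar z$. On these loops $\imath(\omega w\omega)=\Delta(z)+O(1)$. Thus $\Delta(z)=-\log\int p(w)dw+O(1)$, and this integral does not depend on $\rho$.

By (14), we obtain $\imath(z)=\Delta(z)+O(1)=a|z|+O(1)$ for every $\rho$, with the same $a$. Good words then satisfy $\imath=na+O(l)$. Hence $\Lambda'\equiv-a$ and $R_{\rm crit}=I$. ∎

*Proof of Proposition 3.* Let $w,w'$ be good words with lengths in $[n/2,n]$ and with the same first and last $l$ labelled letters. Write $w=uzv$ and $w'=uz'v$, where $u$ and $v$ each contain a cut. We can arrange that $z,z'$ begin and end with cuts and share $cl$ cuts at each end.

The first output cut lies in $\bar u$. Every state of $D(u)$ is reached from $s_0$ by the part of $\bar u$ starting with that cut. So some word $u^*$ above this part leads from $s_0$ into the first-level set $\mathcal L$.

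The last output cut lies in $\bar v$. A state path of $w$ enters $v$ in $\mathcal R$, and by Lemma 1 it can be redirected to $s_0$ during that output cut. So some word $v^*$ above the part of $\bar v$ ending with that cut leads from a state of $\mathcal R$ to $s_0$.

The loops $u^*zv^*$ and $u^*z'v^*$ can be used to define $\Phi(\bar w)$ and $\Phi(\bar w')$. By (17), the difference of their $\Delta$-values equals $\imath(w)-\imath(w')$ up to a negligible error. We conclude:

**(F1)** On good words, $\beta$ is within negligible distance of a function of the first and last $l$ labelled letters.

By locality this implies:

**(F2)** On good outputs, $\nu_{\boldsymbol y}$ is within negligible Prokhorov distance of a function $\tilde\nu$ of the first and last $2l$ labelled output letters.

The comparison includes words of different lengths in $[n/2,n]$, and locality couples their end segments. Thus the laws of $\nu_{\boldsymbol Y}$ at these lengths are negligibly close. Summing over dyadic ranges shows that they form a Cauchy sequence in the Prokhorov metric, so they converge.

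By (14), on good words $\imath$ is within $O(l)$ of its value on the stretch between the first and last cuts in $(4l,n-4l]$. Taking conditional expectations and using locality gives:

**(F3)** On good words, $\imath$ is within $O(l)$ of a function of the labelled letters in $(4l,n-4l]$. On good outputs, $m$ is within $O(l)$ of a function of the labelled output letters in $(3l,n-3l]$.

The asserted independence follows from (F2), (F3) and locality. ∎

## Appendix D. Local Limit Theorem by Exchange of Subwords

Let $\xi_n$ be real random variables and $\mathcal F_n$ be $\sigma$-fields. Call $g>0$ a *step* if the following holds for each $\epsilon>0$. There are constants $c,L>0$ and, for large $n$, variables $U,U'\ge0$ with a common mean at least $cn$ and variances at most $L^2n$, such that

$$E[\Theta U1[\xi_n+g-\epsilon>r]]\le E[\Theta U'1[\xi_n>r]]\le E[\Theta U1[\xi_n+g+\epsilon>r]]\tag{18}$$

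for all $r$ and all $\mathcal F_n$-measurable $\Theta\in[0,1]$.

**Lemma 5.** *(i) If $g$ is a step, then*

$$\sqrt n\,E[\Theta1[r\le\xi_n\le r+1]]\le CL\sqrt{E[\Theta]},$$

*where $c,L$ correspond to $\epsilon=g/2$, and $C$ depends only on $c$ and $g$.*

*(ii) Let $G_0\ne\{0\}$ be a closed subgroup of $\mathbb R$, and suppose that some steps generate a dense subgroup of $G_0$. Suppose that $\xi_n$ is within $o(1)$ of $G_0$ with probability $1-o(n^{-1/2})$. Suppose also that $(\xi_n-m_n)/\sqrt n$ converges to $\mathcal N(0,s^2)$ and is asymptotically independent of $\mathcal F_n$. Then $s>0$. If $r_n\in G_0$, $(r_n-m_n)/\sqrt n\to z$, and $\mathcal F_n$-measurable elements $\zeta_n$ of a Polish space converge in law to $\zeta$, then*

$$\sqrt n\,E[f(\xi_n-r_n,\zeta_n)]\to\varphi_s(z)\,E\int f(t,\zeta)\mu_{G_0}(dt)$$

*for every bounded continuous $f$ that vanishes for large $|t|$.*

*Proof.* Put $p_n(\cdot)=E[\Theta1[\xi_n\in\cdot]]$ and $h(r)=E[\Theta(U'-U)1[\xi_n>r]]$. For $\epsilon<g$, (18) becomes

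$$E[\Theta U1[r-g+\epsilon<\xi_n\le r]]\le h(r)\le E[\Theta U1[r-g-\epsilon<\xi_n\le r]].\tag{19}$$

By Cauchy–Schwarz, $|h(r)|\le2L\sqrt{nE[\Theta]}$, and replacing $U$ by its mean costs at most $L\sqrt{nE[\Theta]}$. This proves (i), which also excludes $s=0$ in (ii).

By (i), the cost of that replacement in (19) is in fact $O(n^{1/4})$. For fixed $\delta>0$, large $n$ and $|r-r'|\le\delta\sqrt n$, (i) and Cauchy–Schwarz also give $|h(r)-h(r')|\le C_\epsilon\sqrt{n\delta}$. Therefore

$$\sqrt n\,p_n((r-g+\epsilon,r])\le\sqrt n\,p_n((r'-g-\epsilon,r'])+C_\epsilon\sqrt\delta+o(1).\tag{20}$$

Let $\Theta$ be a continuous function of $\zeta_n$, with $E[\Theta]\to\vartheta$. Let $\lambda$ be a vague limit point of $\sqrt n\,p_n(r_n+\cdot)$. Fix one of $r,r'$ in (20) at $r_n+t$, and average the other over an adjacent interval of length $\delta\sqrt n$. The central limit hypothesis evaluates the average. Letting $n\to\infty$, then $\delta\to0$, and then $\epsilon\to0$, the two choices give

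$$\lambda((t-g,t))\le g\vartheta\varphi_s(z)\le\lambda([t-g,t]).$$

It follows that the right-continuous distribution function of $\lambda$, minus $\vartheta\varphi_s(z)t$, has every step as a period. If $G_0=\mathbb R$, this function is constant. If $G_0$ is cyclic, it is $G_0$-periodic and $\lambda$ is supported on $G_0$. In either case $\lambda=\vartheta\varphi_s(z)\mu_{G_0}$. This proves (ii) for product functions, which suffice for weak convergence. ∎

**Construction of steps.** We work under $P_{\emptyset,b}$ in two settings:

- Setting I: $H=K$, $b=\boldsymbol y$, and $w^0,w^1$ are loops with the same output.
- Setting II: $H=F^{1+\rho}$, $b=*^n$, and $w^0,w^1$ are first-level loops of the same length.

Put $g=\Delta(w^1)-\Delta(w^0)$. Take cells $\mathcal Z^i$ of $\omega^kw^i\omega^k$. In Setting I choose them with the same projection. In Setting II replace them, and $\Omega$, by their projections.

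Divide a range of positions into blocks of the length of $\Omega^2\mathcal Z^0\Omega^2$. A *site* is a block on which $b$ lies in the projection of this cell and begins with a cut. In Setting II every block is a site. In Setting I we use the range $(l,n-l]$. By Lemma 3, it contains at least $cn$ sites outside a negligible set of outputs.

Let $E_j^i$ be the event that the word shows $\Omega\mathcal Z^i\Omega$ in the middle of site $j$. On $E_j^0$, form $w^{(j)}$ by replacing the $\mathcal Z^0$ part with an independent sample from the normalized base measure on the section of $\mathcal Z^1$. Labelled letters outside the site are unchanged. Writing $|\mathcal Z^i|$ for the measures of the sections, set

$$U_j=1[E_j^0]\frac{|\mathcal Z^1|\,H(w^{(j)})}{|\mathcal Z^0|\,H(w)},\qquad U_j'=1[E_j^1].$$

The $U_j$ are bounded by (17). Exchanging the two integration variables gives, for bounded $f$,

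$$E[U_jf(w^{(j)})]=E[U_j'f(w)].\tag{21}$$

Thus $U=\sum U_j$ and $U'=\sum U_j'$ have the same mean. By Lemma 3, it is at least a constant times the number of sites.

Take $k$ large and the cells small. In Setting I, (17) shows that the exchange changes $\imath$ by $g$, with error at most $\epsilon$. In Setting II the same holds for $\Phi$ modulo $G$. Indeed, the parts of $\boldsymbol y^*$ before and after the replaced stretch are unchanged loops, because of the two adjacent cuts. Lift them to fixed first-level loops, lift the middle into its cell, and apply (17).

To bound the variances, take sites $j<j'$ and let $t$ be halfway between them. By Lemma 4(i), $U_j$ is within $C\theta^N$ of a function of the first $t$ letters and the $j$th auxiliary sample. Here $N$ counts disjoint cuts between site $j$ and $t$. Given these data, $U_{j'}$ and $U'_{j'}$ have the same conditional mean. By Lemma 4(ii), this mean is constant up to $C\theta^{N'}$, where $N'$ counts disjoint cuts of $b$ between $t$ and site $j'$. Using (12) and summing the covariances gives

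$$\mathrm{Var}(U)+\mathrm{Var}(U')\le C\sum_{t\le t'}\kappa^{N_b(t,t')},\tag{22}$$

where $t,t'$ lie in the chosen range.

In Setting II, (22) is at most a constant times the length of the range. In Setting I, write the right side as $nL_n(\boldsymbol y)^2$. By (12) and Minkowski's inequality, every moment of $L_n(\boldsymbol Y)$ is bounded in $n$. Finally, (21) gives (18) whenever $\Theta$ is unaffected by the exchanges and each exchange changes $\xi_n$ by $g$ up to $\epsilon$.

## Appendix E. Proofs for Nonsingular Channels

Put $\mathcal B_n=\sqrt n\sup_rP_\rho[r\le\imath\le r+1|\boldsymbol Y]$.

**Lemma 6.** *Let $G\ne\{0\}$. Then $\tau>0$ and $\sup_nE_\rho[\mathcal B_n^4]<\infty$. For every $\epsilon>0$ and large $n$, there are output sets $\mathcal Y_n$ of probability at least $1-\epsilon$, on which $\mathcal B_n$ and $(m-E_\rho m)/\sqrt n$ are bounded, with the following property. If $\boldsymbol y_n\in\mathcal Y_n$,*

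$$(r_n-m(\boldsymbol y_n))/\sqrt n\to z\quad\text{and}\quad\nu_{\boldsymbol y_n}*\delta_{\Phi(\boldsymbol y_n)-r_n}\to\nu',$$

*then $\sqrt n\,\mathrm{Law}(\imath-r_n|\boldsymbol y_n)\to\varphi_\tau(z)\,\mu_G*\nu'$ vaguely.*

*Proof.* Apply Lemma 5(i) in Setting I with one positive generator of $G$. It gives $\mathcal B_n\le CL_n$ outside a negligible set. Since always $\mathcal B_n\le\sqrt n$, the moment bound follows.

Choose countably many positive generators that generate a dense subgroup of $G$, and a sequence of tolerances tending to zero. Let $\mathcal Y_n$ consist of good outputs satisfying the two stated bounds and the following conditions. The conditional law in Proposition 1 is within $o(1)$ of its limit. For each generator and tolerance, from some $n$ on, there are at least $cn$ sites and $L_n$ is bounded. Assigning summable exceptional probabilities to these conditions gives $P_\rho[\mathcal Y_n]\ge1-\epsilon$.

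Fix $\boldsymbol y_n\in\mathcal Y_n$, and let $\mathcal F_n$ be generated by the first and last $l$ labelled letters. Since $\mathbb R/G$ is compact, (F1) provides a bounded real $\mathcal F_n$-measurable approximation $\tilde\beta$ of $\beta$. Choose a real representative of $\Phi$ and put $\xi_n=\imath-\Phi-\tilde\beta$.

Outside a negligible event, $\xi_n$ is negligibly close to $G$. The chosen generators are steps. By (F3) and locality, the normalized $\xi_n$ is asymptotically independent of $\mathcal F_n$. Write $r_n-\Phi$ as an element of $G$ plus a bounded remainder. Along any subsequence on which this remainder and the law of $\tilde\beta$ converge, Lemma 5(ii) with $\zeta_n=\tilde\beta$ gives $\tau>0$ and the asserted limit. ∎

*Proof of Theorem 2.* We first show that

$$\big((m-nR)/\sqrt n,\ \nu_{\boldsymbol Y},\ \Phi-na\big)\Rightarrow(\sigma V,\nu,\Xi),\tag{23}$$

with independent components.

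Let $\psi$ be a character of $\mathbb R/G$ that is nontrivial on $G'/G$. Choose a generator $g$ of $G'$ with $\psi(g)\ne1$. Use Setting II with sites in $(2l,3l]$. Let $\Theta$, with $|\Theta|\le1$, be a function of the labelled outputs outside this range. Summing (21) gives

$$E[U'\Theta\psi(\Phi)]=\psi(g)E[U\Theta\psi(\Phi)]+O(\epsilon)E[U].$$

By (22), both $U/E[U]$ and $U'/E[U]$ tend to one in $L^2$. Since $\epsilon$ is arbitrary, $E[\Theta\psi(\Phi)]\to0$. Together with (F2), (F3) and Proposition 3, this proves (23).

The probability measures on $\mathbb R/G$ form a compact space. A subsequence argument using Lemma 6 and the continuity of $J_\rho$ therefore gives $J_\rho(\lambda_n)-J_\rho(\hat\lambda_n)\to0$ in probability. By (6) and the moment bound, this also holds in $L^1$.

The variable $J_\rho(\hat\lambda_n)$ is a bounded continuous function of $(r_n-m)/\sqrt n$, $\nu_{\boldsymbol Y}$, $\Phi-na$, and $na-r_n\in\mathbb R/G$. Thus (23) gives

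$$E_\rho[J_\rho(\lambda_n)]=\Psi(na-r_n)+o(1).$$

The same continuity shows that $\Psi$ is continuous. It is positive and $G'$-periodic by definition, so it is uniformly continuous and bounded away from zero. Since $\log M=nR+o(1)$, (8) now gives (2).

If $G=\mathbb R$, then $J_\rho(\mu_{\mathbb R})=(1+\rho)\int_0^\infty u^{-2-\rho}\phi(u)du=\Gamma(1-\rho)/\rho$. By (5), $\Psi$ equals this constant times $E[\varphi_\tau(\sigma V)^{1+\rho}]$, which is (3). ∎

*Proof of Theorem 1.* Take $\rho=1$ and write $T=T_{\lambda_{\boldsymbol Y}}$, $t=\imath-\log M$ and $t'=\imath'-\log M$. We split the integral defining $J_1$ into three ranges.

The range $r<-l$ is negligible, because $\phi(T)\le T\le e^{-r}$. By (6) and $2\phi(T)\le T^2$, the range $|r|\le l$ contributes at most $C\mathcal B_nn^{-1/2}P_1[|t|\le3l\,|\boldsymbol Y]$, plus a negligible term. For $r>l$ we have $2\phi(T)=(1+O(e^{-l}))T^2$, and

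$$\int_l^\infty e^{2r}T(r)^2dr=\tfrac12E_1\Big[e^{-|t-t'|}\big(1-e^{-2(\min\{t,t'\}-l)}\big)^+\Big|\boldsymbol Y\Big].$$

Consequently, up to a negligible term,

$$J_1(\lambda_{\boldsymbol Y})=\tfrac12E_1\big[e^{-|\imath-\imath'|}1[t>0]\,\big|\boldsymbol Y\big]+O\big(\mathcal B_nn^{-1/2}P_1[|t|\le3l\,|\boldsymbol Y]\big).\tag{24}$$

Proposition 1 gives $P_1[|t|\le3l]\to0$. By Lemma 6 and Cauchy–Schwarz, the error term has mean $o(n^{-1/2})$.

The variable $\sqrt n\,E_1[e^{-|\imath-\imath'|}|\boldsymbol X,\boldsymbol Y]$ is at most $C\mathcal B_n$. By Lemma 6 with $r_n=\imath$, its difference from

$$\varphi_\tau\big((\imath-m)/\sqrt n\big)\iint e^{-|g+\beta'-\beta|}\mu_G(dg)\,\nu_{\boldsymbol Y}(d\beta')$$

tends to zero in probability, and hence in $L^1$. Given $\boldsymbol Y$, the two factors are asymptotically independent by (F1), (F3) and locality.

For $R<R_{\rm crit}$, the indicator in (24) tends to one. Thus $\sqrt n\,E_1[J_1]\to\frac12\chi E[\varphi_\tau(\tau V)]=\chi/(4\tau\sqrt\pi)$. For $R=R_{\rm crit}$, Proposition 3 and the symmetry of the joint Gaussian limit give half this value. Apply (4). ∎

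## Appendix F. Proofs for Singular Channels

If $G=\{0\}$, then $\imath=\Phi+\beta$, and $\beta$ is tight by Proposition 3. So $\imath-\imath'$ is tight and $\tau=0$. Therefore $\imath$, $m$ and $\Phi$ differ by $o(\sqrt n)$ in probability.

Suppose $R_{\rm crit}<I$, so that $G'\ne\{0\}$ by Proposition 2. Use Setting II with sites in $(2l,n-2l]$. Let $\mathcal F_n$ be generated by the first and last $2l$ labelled outputs and an independent uniform variable. By Proposition 1, (F3) and locality, Lemma 5(ii) applies to $\xi_n=\Phi-na\in G'$. In particular, $\sigma>0$.

*Proof of Theorem 3.* The derivation of (24) remains valid. Since $\mathcal B_n\le\sqrt n$ and $P_1[|t|\le3l]\to0$, its error term has mean $o(1)$. We have $\imath-\imath'=\beta-\beta'$. By Proposition 3, the mean of the main term tends to $\chi/2$ for $R<R_{\rm crit}$, and to $\chi/4$ for $R=R_{\rm crit}<I$. Apply (4). ∎

*Proof of Theorem 4.* Here $\lambda_{\boldsymbol Y}=\nu_{\boldsymbol Y}*\delta_{\Phi-\log M}$. Pass to a subsequence on which $na-\log M$ converges modulo $G'$ to some $t$. The function $(r,\nu')\mapsto J_\rho(\nu'*\delta_r)$ is bounded and continuous. By (F2) and Lemma 5(ii) with $\zeta_n=\tilde\nu$, for every continuous compactly supported $f$,

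$$\sqrt n\,E_\rho[f(\Phi-\log M)J_\rho(\lambda_{\boldsymbol Y})]\to\varphi_\sigma(0)\,E\int f(t+g)J_\rho(\nu*\delta_{t+g})\,\mu_{G'}(dg).$$

To remove $f$, use the auxiliary uniform variable to draw $\tilde\beta$ from $\tilde\nu$. The variable $\Phi+\tilde\beta$ has the same steps as $\Phi$. By (7) and (F2),

$$\sqrt n\,E_\rho\big[J_\rho(\lambda_{\boldsymbol Y});|\Phi-\log M|>2T\big]\le C\sqrt n\,E\big[e^{-c|\Phi+\tilde\beta-\log M|};|\Phi-\log M|>2T\big]+o(1).$$

Split the right side according to whether $|\tilde\beta|\le T$. Apply Lemma 5(i) on unit intervals, with $\Theta=1$ in the first case and $\Theta=1[|\tilde\beta|>T]$ in the second. This bounds it by

$$Ce^{-cT}+C\Pr[|\tilde\beta|>T]^{1/2}+o(1).$$

By tightness, the upper limit tends to zero as $T\to\infty$. Hence

$$\sqrt n\,E_\rho[J_\rho(\lambda_{\boldsymbol Y})]=\varphi_\sigma(0)\Psi^{(\mathrm s)}(na-\log M)+o(1).$$

By (7) and dominated convergence, $\Psi^{(\mathrm s)}$ is finite and continuous. It is also positive and $G'$-periodic, so the additive error is a relative error. Equation (4) completes the proof. ∎
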